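\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\setlist[enumerate]{label=(\roman*)}

\def\R{\mathbb{R}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\n{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[The Schr\"odinger-Bopp-Podolsky system with arbitrary charge]
{The Schr\"odinger-Bopp-Podolsky system\\ with arbitrary charge:\\
the sharp exponent and ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a,\omega>0$ and $p\in(2,6)$. We show that the system
\[
\begin{cases}
-\Delta u+\omega u+q^2\phi u=|u|^{p-2}u\\
-\Delta\phi+a^2\Delta^2\phi=4\pi u^2
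\end{cases}
\hbox{ in }\R^3
\]
has a nontrivial solution for every $q\neq0$ if and only if $p>14/5$. In this range we find a positive solution, infinitely many radial solutions and a ground state. Existence for every $q$ was known for $p>3$, and our result disproves a published nonexistence statement when $14/5<p\le3$. The main tool is a compactness theorem for solutions with no symmetry or sign condition. It also gives ground states of the Schr\"odinger-Poisson system for $2<p<3$, whenever that system has a nontrivial solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the Schr\"odinger-Bopp-Podolsky system
\begin{equation}\label{SBP}
\begin{cases}
-\Delta u+\omega u+q^2\phi u=|u|^{p-2}u\\
-\Delta\phi+a^2\Delta^2\phi=4\pi u^2
\end{cases}
\hbox{ in }\R^3
\end{equation}
for real functions $u,\phi$, with parameters $a,\omega>0$, $q\ne0$ and $p\in(2,6)$.

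The system was derived by d'Avenia and Siciliano \cite{DS}. It describes a standing wave of charge $q$ in equilibrium with its own electrostatic field, when the field obeys the electrodynamics of Bopp \cite{Bopp} and Podolsky \cite{Pod}. In that theory the Coulomb potential $1/|x|$ of a point charge becomes
\[
\K(x)=\frac{1-e^{-|x|/a}}{|x|},
\]
which has the same decay at infinity but is bounded. We shall see that this boundedness changes the range of exponents for which \eqref{SBP} can be solved.

We use the setting of \cite{DS}. Solutions are weak solutions in $H^1(\R^3)\times\mathcal D$, where $\mathcal D=\{\phi\in D^{1,2}(\R^3):\Delta\phi\in L^2(\R^3)\}$. The second equation forces $\phi=\phi_u:=\K*u^2$, and $(u,\phi_u)$ solves \eqref{SBP} exactly when $u$ is a critical point of the $C^1$ functional
\[
\J_q(u)=\frac12\|\n u\|_2^2+\frac\omega2\|u\|_2^2+\frac{q^2}4\int\phi_uu^2-\frac1p\|u\|_p^p,
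\qquad u\in H^1(\R^3);
\]
see \cite[Section 3]{DS}. We therefore call $u$ itself a solution. A \emph{ground state} is a nontrivial solution which minimizes $\J_q$ among all nontrivial solutions, radial or not.

By \cite[Theorems 1.1 and 1.2]{DS}, a nontrivial solution exists for small $|q|$ if $p\in(2,6)$, and for every $q\neq0$ if $p\in(3,6)$. Our first two results give the optimal range for the second statement.

\begin{Th}[Existence for every charge]\label{th:ex}
Let $p\in(14/5,6)$. For every $a,\omega>0$ and $q\ne0$, problem \eqref{SBP} has
\begin{enumerate}
\item a positive radial solution;
\item a sequence of radial solutions $u_k$ with $\J_q(u_k)\to+\infty$;
\item a ground state.
\end{enumerate}
\end{Th}

\begin{Th}[Nonexistence for large charges]\label{th:non}
Let $p\in(2,14/5]$. There is $q^*=q^*(p,a,\omega)$ such that \eqref{SBP} has only the trivial solution when $|q|>q^*$.
\end{Th}

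Theorem \ref{th:ex} rests on the following property of the whole set of solutions.

\begin{Th}[Compactness]\label{th:comp}
Let $p\in(2,6)$, $p\neq14/5$, and $q_n\to q\ne0$. Let $u_n$ be a nontrivial solution of \eqref{SBP} with charge $q_n$. If $p>14/5$, assume also that $\sup_n\J_{q_n}(u_n)<+\infty$. Then, up to a subsequence and to translations, $u_n$ converges in $H^1(\R^3)$ to a nontrivial solution with charge $q$.

In particular, for $p\ne14/5$, a ground state exists as soon as a nontrivial solution does.
\end{Th}

Thus, for $p<14/5$, there are ground states for small charges, and there is a largest charge for which \eqref{SBP} has a nontrivial solution. We do not treat compactness at $p=14/5$, and we make no claim on the sign or the symmetry of the ground states.

Let us describe the difficulties. Since $\K\le1/a$, the nonlocal term is at most a multiple of $\|u\|_2^4$. Consequently $\J_q$ is unbounded from below along $\tau^{5/2}u(\tau\cdot)$ when $p>14/5$, and minimax levels are easy to define. The real problem is to bound the solutions of approximating equations. For $p\geq3$ the Nehari and Poho\v zaev identities do this. For $p<3$ they do not: they show that a solution satisfies
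\begin{equation}\label{key}
\J_q(u)=\frac{5p-14}{8p}\|u\|_p^p+\frac\omega4\|u\|_2^2
-\frac{q^2}{16}\iint\Big(\K(x-y)-\frac{e^{-|x-y|/a}}a\Big)u^2(x)u^2(y),
\end{equation}
and the last term, which has the wrong sign, could be as large as the first. We prove that it is negligible along every unbounded sequence of solutions. The point is that the nonlinear attraction acts only on a thin set, whose pieces have short projections on the coordinate axes. We test the equation with vector fields which are locally almost constant near this set and close to the identity on larger scales. Up to small errors such fields feel only the electrostatic repulsion, which must then be small.

The same argument applies to the Schr\"odinger-Poisson system
\begin{equation}\label{SP}
\begin{cases}
-\Delta u+\omega u+q^2\phi u=|u|^{p-2}u\\
-\Delta\phi=4\pi u^2
\end{cases}
\hbox{ in }\R^3,
\end{equation}
that is, to the case $a=0$, $\K=1/|\cdot|$, $\phi\in D^{1,2}(\R^3)$. For $p\in(2,3)$, Ruiz \cite{Ruiz} proved that \eqref{SP} has positive radial solutions for small $|q|$ and no nontrivial solution for large $|q|$. Ground states were found by Azzollini and Pomponio \cite{AP} for $p\in(3,6)$.

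\begin{Th}\label{th:SP}
Let $p\in(2,3)$ and $q\ne0$. The set of nontrivial solutions of \eqref{SP} is compact in $H^1(\R^3)$ up to translations. Hence \eqref{SP} has a ground state whenever this set is not empty, and in particular for small $|q|$.
\end{Th}

System \eqref{SBP} has been much studied since \cite{DS}. Ground states for $p\in(3,6)$ are due to Chen, Li, R\u adulescu and Tang \cite{CLRT}, so that (iii) in Theorem \ref{th:ex} is new only for $p\le3$; see also \cite{Ramos,WH}. We refer to \cite{LPT} for critical nonlinearities, to \cite{CDPSY} for $\omega=0$, and to \cite{LL} for a fractional version. In all the results on \eqref{SBP} that we know of, existence for arbitrary charges requires $p>3$. The restriction $p<14/5$ appears in \cite{RS}, for the different problem of minimizers with small prescribed mass.

The closest work on $p\in(2,3]$ is by Siciliano and Silva \cite{SS}, who state that there is no nontrivial solution for large $|q|$ in this whole range. For $a>0$ and $p\in(14/5,3]$ this contradicts Theorem \ref{th:ex}. Their proof uses an inequality which is false for $a>0$, as we show in Remark \ref{rem:SS}. Theorem \ref{th:non} is the part of their statement that remains true, with a different proof.

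Several of our tools are classical. We use the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{JJ}, which was applied to \eqref{SBP} in \cite{DS} and to symmetric minimax levels for \eqref{SP} in \cite{AR}. We also use weighted estimates in the manner of Agmon \cite{Agmon} and the weak maximum principle of potential theory \cite{Landkof}. Playing Coulomb repulsion against short range attraction is a familiar way to bound the mass of \emph{minimizers} in Thomas-Fermi type models \cite{LO,FNV}. Here no minimality is available.

The plan is the following. Section \ref{sec:pre} collects estimates for the potential, the basic identities and the minimax geometry. Theorem \ref{th:non} is proved in Section \ref{sec:non}, Theorem \ref{th:comp} in Section \ref{sec:comp}, Theorem \ref{th:ex} in Section \ref{sec:ex} and Theorem \ref{th:SP} in Section \ref{sec:SP}. Two standard arguments are postponed to the appendices.

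\subsection*{Notations}
\begin{itemize}
\item $\|\cdot\|_t$ is the norm of $L^t(\R^3)$, and $\|u\|^2=\|\n u\|_2^2+\omega\|u\|_2^2$;
\item $H^1_r(\R^3)$ is the subspace of radial functions, which is compactly embedded in $L^t(\R^3)$ for $t\in(2,6)$ by \cite{Strauss};
\item $B(x,R)$ is an open ball, $\pi_j(x)=x_j$, and $|I|$ is the measure of $I\subset\R$;
\item integrals without a domain are over $\R^3$ or $\R^3\times\R^3$;
\item $c,C,C_1,\dots$ are positive constants, not always the same.
\end{itemize}
We take $q>0$. The substitution $u(x)=a^{-2/(p-2)}v(x/a)$ turns $(a,\omega,q)$ into $(1,a^2\omega,a^{2(p-3)/(p-2)}q)$ and multiplies the energy by a positive constant. So, except in Section \ref{sec:SP}, \emph{we assume $a=1$}.

\section{Preliminaries}\label{sec:pre}

\subsection{The kernel and the potential}
Write $\K(x)=\kappa(|x|)$, and set
\[
\kappa(t)=\frac{1-e^{-t}}t=\int_0^1e^{-\sigma t}\,d\sigma,\qquad
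h(t):=-t\kappa'(t)=\kappa(t)-e^{-t}=\frac{1-(1+t)e^{-t}}t .
\]
These formulas give $0\le-\kappa'\le\kappa\le1$, $\kappa(t/2)\le2\kappa(t)$, and
\begin{equation}\label{ker}
\frac1{1+t}\le\kappa(t)\le\frac2{1+t},\qquad
0\le h(t)\le\min\{1,t\}\,\kappa(t),\qquad
h(t)\ge\frac1{4t}\ \hbox{ if }t\ge1 .
\end{equation}

\begin{Lem}\label{lem:V}
Let $u\in H^1(\R^3)$ and $V:=\omega+q^2\phi_u$. Then $V$ is bounded and Lipschitz, and
\begin{enumerate}
\item $|\n V|\le V$;
\item $V(x)\le2(1+|x-y|)V(y)$ for all $x,y$;
\item $q^2\int_{B(x,R)}u^2\le(1+R)V(x)$ for all $x$ and $R$;
\item if $s>1$, then $q^2\K*(V^{-s}u^2)\le C$, where $C$ depends only on $s$ and $\omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first assertion and (i) follow from $|\kappa'|\le\kappa\le1$. Items (ii) and (iii) follow from the bounds on $\kappa$ in \eqref{ker} and from $1+|y-z|\le(1+|x-y|)(1+|x-z|)$.

For (iv), fix $x$ and $t$ with $F:=\{V\le t\}\neq\emptyset$, and let $x^*$ be a point of $F$ nearest to $x$. If $y\in F$ then $|x^*-y|\le2|x-y|$, so $\K(x-y)\le2\K(x^*-y)$. Hence
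\[
q^2\int_{\{V\le t\}}\K(x-y)u^2(y)\,dy\le2V(x^*)\le2t .
\]
Splitting $\R^3$ into the sets $\{2^j\omega\le V<2^{j+1}\omega\}$, we get
$q^2\K*(V^{-s}u^2)\le4\sum_{j\ge0}(2^j\omega)^{1-s}$.
\end{proof}

\subsection{The functional setting}
We shall use the Gagliardo-Nirenberg inequality on a cube $Q$ of side $\ell$,
\begin{equation}\label{GN}
\int_Q|u|^p\le C\Big(\int_Q|\n u|^2+\ell^{-2}u^2\Big)^{\frac{3(p-2)}4}\Big(\int_Qu^2\Big)^{\frac{6-p}4},
\end{equation}
where, by scaling, $C$ depends only on $p$. To a solution $u$ we associate the functions
\[
V=\omega+q^2\phi_u,\qquad f=|\n u|^2+Vu^2,\qquad g=f+|u|^p
\]
and the quantities
\[
M=\int u^2,\qquad N=\int f,\qquad
T(R)=q^2\iint_{|x-y|\ge R}h(|x-y|)u^2(x)u^2(y).
\]
Testing the equation with $u$ gives $N=\|u\|_p^p$, and so $\int g=2N$. If $u\ne0$, the Sobolev and Gagliardo-Nirenberg inequalities in $\R^3$ yield
\begin{equation}\label{low}
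c\le N\le CN^{\frac{3(p-2)}4}M^{\frac{6-p}4},
\end{equation}
with $c,C$ depending only on $p,\omega$. For a vector field $X:\R^3\to\R^3$ put
\[
[X](x,y):=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
The following form of the Poho\v zaev identity is proved in Appendix \ref{app:A}.

\begin{Lem}\label{lem:poho}
If $u$ is a solution and $X$ is Lipschitz, then
\begin{equation}\label{poho}
\frac{q^2}4\iint[X](x,y)\,h(|x-y|)u^2(x)u^2(y)
=\int\Big(\frac f2-\frac{|u|^p}p\Big)\dv X-\sum_{i,j}\int\partial_iX_j\,\partial_iu\,\partial_ju .
\end{equation}
In particular, the left hand side is at most $C\int|DX|\,g$.
\end{Lem}

The choice $X(x)=x$ gives the identity of \cite[Appendix A.3]{DS} in the form
\begin{equation}\label{poho0}
\|\n u\|_2^2=\frac{3(p-2)}{2p}N-\frac14T(0).
\end{equation}
Since $\J_q(u)=(\frac14-\frac1p)N+\frac14\|u\|^2$, we obtain \eqref{key}, that is,
\begin{equation}\label{key2}
\J_q(u)=\frac{5p-14}{8p}N+\frac\omega4M-\frac1{16}T(0).
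\end{equation}

Strong convergence will always come from the next remark.

\begin{Lem}\label{lem:strong}
Let $u_n\rightharpoonup u$ in $H^1(\R^3)$ and $u_n\to u$ in $L^3(\R^3)\cap L^p(\R^3)$. Assume that
$-\Delta u_n+\omega u_n+q_n^2\phi_{u_n}u_n-\psi_n\to0$ in $H^{-1}(\R^3)$, where $\{q_n\}$ is bounded and $|\psi_n|\le|u_n|^{p-1}$. Then $u_n\to u$ in $H^1(\R^3)$.
\end{Lem}

\begin{proof}
As $\K\le1/|\cdot|$, we have $\|\phi_{u_n}\|_6\le C\|u_n\|^2$. Testing with $u_n-u$, we find
\[
\|u_n-u\|^2\le q_n^2\|\phi_{u_n}\|_6\|u_n\|_2\|u_n-u\|_3+\|u_n\|_p^{p-1}\|u_n-u\|_p+o(1)\to0.\qedhere
\]
\end{proof}

\subsection{The minimax geometry}\label{sec:geo}
For $\tau\geq1$ let $S_\tau v:=\tau^{5/2}v(\tau\cdot)$. Since $\K\le1$, the function $u=S_\tau v$ satisfies
\begin{equation}\label{scal}
\begin{gathered}
\|\n u\|_2^2=\tau^4\|\n v\|_2^2,\qquad \|u\|_2^2=\tau^2\|v\|_2^2,\\
\int\phi_uu^2\le\tau^4\|v\|_2^4,\qquad \|u\|_p^p=\tau^{\frac{5p}2-3}\|v\|_p^p .
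\end{gathered}
\end{equation}
In this subsection $p\in(14/5,6)$, so that $\frac{5p}2-3>4$. For $\lambda\in[1/2,1]$ define on $H^1_r(\R^3)$
\[
\J_{q,\lambda}(u)=\frac12\|u\|^2+\frac{q^2}4\int\phi_uu^2-\frac\lambda p\|u\|_p^p ,
\]
and let $\J^+_{q,\lambda}$ be the same functional with $\|u^+\|_p^p$ in the last term.

Fix an orthonormal basis $\{v_i\}_{i\ge1}$ of $H^1_r(\R^3)$. Let $E_k=\operatorname{span}\{v_1,\dots,v_k\}$, $E_0=\{0\}$, and let $D_k$ be the closed unit ball of $E_k$. For $k\ge1$ set
\[
\beta_k=\sup\{\|u\|_p:u\in E_{k-1}^\perp,\ \|u\|=1\},\qquad
\rho_k=\beta_k^{-\frac p{p-2}},\qquad b_k=\Big(\frac12-\frac1p\Big)\rho_k^2,
\]
and set $b_0=b_1$. The compact embedding gives $\beta_k\to0$, hence $b_k\to+\infty$.

By \eqref{scal} there is $\tau_k$ such that $\J_{q,1/2}(S_{\tau_k}v)<0$ and $\|S_{\tau_k}v\|>\rho_k$ for all $v\in\partial D_k$. For the same reason there is $w\in H_r^1(\R^3)$, $w\ge0$, with $\J^+_{q,1/2}(w)<0$ and $\|w\|>\rho_1$. Put
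\begin{align*}
\Gamma_0&=\{\gamma\in C([0,1],H^1_r(\R^3)):\gamma(0)=0,\ \gamma(1)=w\},\\
\Gamma_k&=\{\gamma\in C(D_k,H^1_r(\R^3)):\gamma\hbox{ is odd},\ \gamma=S_{\tau_k}\hbox{ on }\partial D_k\},\quad k\ge1,
\end{align*}
and
\[
c_0(\lambda)=\inf_{\gamma\in\Gamma_0}\max\J^+_{q,\lambda}\circ\gamma,\qquad
c_k(\lambda)=\inf_{\gamma\in\Gamma_k}\max\J_{q,\lambda}\circ\gamma .
\]
These levels are finite and nonincreasing in $\lambda$.

\begin{Lem}\label{lem:geo}
For all $k\ge0$ and $\lambda\in[1/2,1]$ we have $c_k(\lambda)\ge b_k>0$.
\end{Lem}

\begin{proof}
If $k\geq1$, $u\in E_{k-1}^\perp$ and $\|u\|=\rho_k$, then
$\J^+_{q,\lambda}(u)\ge\J_{q,\lambda}(u)\ge\rho_k^2/2-\beta_k^p\rho_k^p/p=b_k$.
Every path in $\Gamma_0$ meets the sphere of radius $\rho_1$, which settles the case $k=0$. If $k\ge1$ and $\gamma\in\Gamma_k$, the set $U=\{v\in D_k:\|\gamma(v)\|<\rho_k\}$ is a bounded symmetric open neighbourhood of $0$ in $E_k$. By the Borsuk-Ulam Theorem, the projection of $\gamma$ on $E_{k-1}$ vanishes at some $v\in\partial U$. Then $\gamma(v)\in E_{k-1}^\perp$ and $\|\gamma(v)\|=\rho_k$.
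\end{proof}

\section{Nonexistence for large $q$ in the case $p\in(2,14/5]$}\label{sec:non}

The exponent $14/5$ is also the one for which \eqref{GN} can be summed against the nonlocal term.

\begin{Lem}\label{lem:ineq}
There is $C=C(\omega)$ such that, for all $u\in H^1(\R^3)$,
\[
\int|u|^{14/5}\le C\|u\|^{6/5}\Big(\int\phi_uu^2\Big)^{2/5}.
\]
\end{Lem}

\begin{proof}
Tile $\R^3$ with unit cubes $Q$. By \eqref{GN} and the H\"older inequality for sums,
\[
\int|u|^{14/5}\le C\sum_Q\Big(\int_Q|\n u|^2+u^2\Big)^{3/5}\Big(\int_Qu^2\Big)^{4/5}
\le C\|u\|^{6/5}\Big(\sum_Q\Big(\int_Qu^2\Big)^2\Big)^{2/5}.
\]
By \eqref{ker}, the last sum is at most $(1+\sqrt3)\int\phi_uu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non}]
Let $u\ne0$ be a solution and $\theta=5(p-2)/4\in(0,1]$. We have $\|u\|^2\le N$ and $\int\phi_uu^2\le N/q^2$. Interpolating between $L^2$ and $L^{14/5}$, we get
\begin{equation}\label{NM}
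N=\|u\|_p^p\le M^{1-\theta}\Big(\int|u|^{14/5}\Big)^\theta\le Cq^{2-p}M^{1-\theta}N^\theta
\end{equation}
with $C=C(p,\omega)$. Since $\omega M\le N$, this bounds $q$.
\end{proof}

\begin{Rem}\label{rem:SS}
The nonexistence result of \cite{SS} is deduced from
\[
\|u\|_3^3\le\frac1\pi\|\phi_u\|_{\mathcal D}\|\n u\|_2,
\qquad\hbox{where }\|\phi_u\|_{\mathcal D}^2=4\pi\int\phi_uu^2
\]
(Proposition 2.2 in the arXiv version). For $a>0$ this fails with any constant: by \eqref{scal}, along $u=S_\tau v$ the left hand side is of order $\tau^{9/2}$ and the right hand side is $O(\tau^4)$. The slip is a sign. Testing the second equation with $\Delta\phi_u$ gives
$a^2\|\n\Delta\phi_u\|_2^2+\|\Delta\phi_u\|_2^2=-4\pi\int u^2\Delta\phi_u$,
so the upper bound on $\Delta\phi_u$ used there does not control $\n\Delta\phi_u$. The case $a=0$ is not affected.
\end{Rem}

\section{Compactness of the set of solutions}\label{sec:comp}

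In this section $u$ is an arbitrary nontrivial solution, and $q$ lies in a fixed compact subset of $(0,+\infty)$. Unless otherwise indicated, constants depend only on this set, on $p$ and on $\omega$. They never depend on $u$.

\subsection{The set where the nonlinearity acts}
Tile $\R^3$ with closed unit cubes, and divide each such cube $P$ into equal closed cubes of side $1/\lceil\max_PV^{1/2}\rceil$. We call the small cubes \emph{cells}. By $V\geq\omega$ and Lemma \ref{lem:V}(ii), the side $\ell_Q\le1$ of a cell $Q$ satisfies
\begin{equation}\label{side}
V\le\ell_Q^{-2}\le CV\quad\hbox{in }Q.
\end{equation}
With $f_Q=\int_Qf$ and $m_Q=\int_Qu^2$, it follows from \eqref{GN} and \eqref{side} that
\begin{equation}\label{cell}
\int_Q|u|^p\le Cf_Q^{\frac{3(p-2)}4}m_Q^{\frac{6-p}4},\qquad m_Q\le C\ell_Q^2f_Q .
\end{equation}
We say that $Q$ is \emph{active} if $\int_Q|u|^p>f_Q/2$. Active cells exist, because $\int|u|^p=\int f>0$. Let
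\[
\Lambda:=\sum_{Q\ \rm active}\ell_Q .
\]
When $p<3$ we also set
\[
s:=\frac{4-p}{p-2}>1,\qquad d\nu:=V^{-s}u^2\,dx .
\]

\begin{Lem}\label{lem:act}
There are at most $CN$ active cells, so that $\Lambda\le CN$. If $p<3$, then $\ell_Q\le C\nu(Q)$ for every active cell, so that $\Lambda\le CM$.
\end{Lem}

\begin{proof}
Let $Q$ be active. By \eqref{cell}, $f_Q<Cf_Q^{p/2}$. Hence $f_Q\ge c$, which gives the first claim. If $p<3$, then \eqref{cell} also gives
\[
c\le f_Q^{-\frac{10-3p}4}m_Q^{\frac{6-p}4}\le C\ell_Q^{\frac{10-3p}2}m_Q^{\frac{p-2}2}
=C\big(\ell_Q^{2s-1}m_Q\big)^{\frac{p-2}2}.
\]
Thus $\nu(Q)\ge\ell_Q^{2s}m_Q\ge c\ell_Q$ by \eqref{side}. Finally, $\nu(\R^3)\le\omega^{-s}M$.
\end{proof}

For $L\ge1$ consider the compact sets
\[
Q^L:=\{x:\dist(x,Q)\le L\ell_Q\},\qquad Z_L:=\bigcup_{Q\ \rm active}Q^L ,
\]
and note that $|\pi_j(Q^L)|\le3L\ell_Q$. Almost all of the energy lies in $Z_L$.

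\begin{Lem}\label{lem:decay}
For all $L\ge1$ we have $\int_{\R^3\setminus Z_L}g\le CN/L^2$.
\end{Lem}

\begin{proof}
For an active cell $Q$ let $d_Q(x)=(1+\dist(x,Q)/\ell_Q)^{1/2}$. By $\ell_Q\le1$, \eqref{side} and Lemma \ref{lem:V}(ii),
\[
|\n d_Q(x)|^2\le\frac{\ell_Q^{-2}}{1+\dist(x,Q)}\le CV(x)\quad\hbox{a.e.}
\]
So the minimum $d$ of these finitely many functions satisfies $|\n d|\le CV^{1/2}$, and by \eqref{side} its oscillation on any cell is at most $C$. We can therefore fix a constant $\mu>0$ such that, for all $n\ge1$, the weight $W=\exp(\mu\min\{d,n\})$ satisfies
\[
|\n W|\le\tfrac14V^{1/2}W,\qquad \max_QW\le\tfrac32\min_QW\quad\hbox{for every cell }Q .
\]
On the active cells $W=e^\mu$, and on the others $\int_Q|u|^p\le f_Q/2$. Hence
\[
\int W|u|^p\le e^\mu N+\frac34\int Wf .
\]
Testing the equation with $Wu$, we get
\[
\int Wf=\int W|u|^p-\int u\n u\cdot\n W\le e^\mu N+\frac78\int Wf .
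\]
It follows that $\int Wg\le CN$, and letting $n\to\infty$, that $\int e^{\mu d}g\le CN$. Outside $Z_L$ we have $e^{\mu d}\ge e^{\mu\sqrt L}\ge cL^2$.
\end{proof}

\subsection{Two estimates for the repulsion}
Given a compact set $F\subset\R^3$, let $Y_F$ be the vector field with components
\[
(Y_F)_j(x)=\big|\pi_j(F)\cap(-\infty,x_j]\big|,\qquad j=1,2,3 .
\]
The $j$-th component is a $1$-Lipschitz function of $x_j$, and its derivative is the characteristic function of $\pi_j(F)$. Therefore
\begin{equation}\label{Y}
[\mathrm{id}-Y_F]\ge0,\qquad DY_F=\mathrm{Id}\ \hbox{ a.e. in }F,\qquad 0\le(Y_F)_j\le|\pi_j(F)| .
\end{equation}
Our first estimate says that the mass cannot spread over distances much larger than $1+\Lambda$.

\begin{Lem}\label{lem:far}
If $R\ge12(1+\Lambda)$, then
\[
\iint_{|x-y|\ge R}u^2(x)u^2(y)\le\frac{CN(1+\Lambda)^2}R .
\]
\end{Lem}

\begin{proof}
Take $L=R/(12(1+\Lambda))\geq1$ and $X=\mathrm{id}-Y_{Z_L}$. By \eqref{Y}, $[X]\ge0$, $|DX|\le C$, and $DX=0$ a.e. in $Z_L$. Moreover $|Y_{Z_L}(x)-Y_{Z_L}(y)|\le3\sqrt3L\Lambda\le R/2$, so $[X](x,y)\ge1/2$ if $|x-y|\ge R$. Lemmas \ref{lem:poho} and \ref{lem:decay} give $T(R)\le CN/L^2$. Then, by \eqref{ker},
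\[
\iint_{R\le|x-y|<2R}u^2(x)u^2(y)\le CR\,T(R)\le\frac{CN(1+\Lambda)^2}R .
\]
Replace $R$ by $2^iR$ and sum over $i\ge0$.
\end{proof}

The second estimate localizes this construction at an arbitrary scale $r$.

\begin{Lem}\label{lem:loc}
Let $p<3$. For all $r>0$ and $L\ge1$,
\[
T(8r)\le\frac{CN}{L^2}+\frac{CL}r\int\nu\big(B(x,12r+3L)\big)\,g(x)\,dx .
\]
\end{Lem}

\begin{proof}
Put $b(x)=Lr^{-1}\nu(B(x,12r+3L))$. For $z\in r\mathbb Z^3$ let
\[
P_z=z+[-r,r]^3,\qquad \chi_z(x)=\prod_{j=1}^3\Big(1-\frac{|x_j-z_j|}r\Big)^+,\qquad Y_z=Y_{Z_L\cap P_z}.
\]
The functions $\chi_z$ form a partition of unity, $\chi_z$ is supported in $P_z$, and $|\n\chi_z|\le C/r$. At most eight of them are nonzero at any point.

If $Q^L$ meets $B(x,12r)$, then $Q\subset B(x,12r+3L)$. Summing $|\pi_j(Q^L)|\le CL\nu(Q)$ over the active cells with this property (Lemma \ref{lem:act}), we obtain
\begin{equation}\label{Yz}
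\|Y_z\|_\infty\le Cr\,b(x)\quad\hbox{whenever }P_z\subset B(x,12r).
\end{equation}
Consider the Lipschitz field $X=\mathrm{id}-\sum_z\chi_zY_z$, where only finitely many terms are nonzero. Its derivative is
$DX=\sum_z\chi_z(\mathrm{Id}-DY_z)-\sum_zY_z\otimes\n\chi_z$,
and the first sum vanishes a.e. in $Z_L$ by \eqref{Y}. So \eqref{Yz} gives
\begin{equation}\label{DX}
|DX|\le C\big(\mathbf 1_{\R^3\setminus Z_L}+b\big)\quad\hbox{a.e.}
\end{equation}
The components of $\sum_z\chi_zY_z$ take values in $[0,2r]$. Hence
\begin{equation}\label{Xfar}
[X](x,y)\ge1-\frac{2\sqrt3\,r}{|x-y|}\ge\frac12\quad\hbox{if }|x-y|\ge8r .
\end{equation}
If $|x-y|<8r$, we write
\[
[X](x,y)=\sum_z\chi_z(x)[\mathrm{id}-Y_z](x,y)-\sum_z\big(\chi_z(x)-\chi_z(y)\big)\frac{Y_z(y)\cdot(x-y)}{|x-y|^2}.
\]
The first sum is nonnegative. The second has at most sixteen nonzero terms, and for each of them $P_z$ contains $x$ or $y$, so that $P_z\subset B(x,12r)$. By \eqref{Yz},
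\begin{equation}\label{Xnear}
[X](x,y)\ge-Cb(x)\quad\hbox{if }|x-y|<8r .
\end{equation}
Inserting \eqref{DX}--\eqref{Xnear} in Lemma \ref{lem:poho} and using $h\le\kappa$, we find
\[
T(8r)\le C\int_{\R^3\setminus Z_L}g+C\int b\,g+C\int b\,q^2\phi_uu^2 .
\]
Since $q^2\phi_uu^2\le g$, the conclusion follows from Lemma \ref{lem:decay}.
\end{proof}

\subsection{A priori bounds}
From now on, an index $n$ marks the objects associated with a solution $u_n$ of charge $q_n\to q>0$. The next result is the heart of the paper.

\begin{Prop}\label{prop:blow}
Let $p\in(2,3)$. If $N_n\to+\infty$, then $M_n=o(N_n)$ and $T_n(0)=o(N_n)$.
\end{Prop}

\begin{proof}
{\bf Step 1:} \emph{for every $\varepsilon>0$ there is $R_\varepsilon\ge1$ such that $T(R_\varepsilon)\le\varepsilon N$ for all nontrivial solutions.}

Let $L$ be a positive integer and $r_i=2^iL$ for $i=1,\dots,L^3$. As $r_i\ge2$, the sum of $1/r_i$ over the indices with $15r_i>t$ is at most $C/(1+t)\le C\kappa(t)$. Since $s>1$, Lemma \ref{lem:V}(iv) gives
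\[
\sum_i\frac{\nu(B(x,15r_i))}{r_i}\le C\int\K(x-y)\,d\nu(y)\le C\qquad\hbox{for all }x .
\]
Now apply Lemma \ref{lem:loc} with $r=r_i$ and take the average over $i$. As $T$ is nonincreasing,
\[
T(8r_{L^3})\le\frac{CN}{L^2}+\frac{CL}{L^3}\int g\le\frac{CN}{L^2},
\]
and it suffices to take $L$ large.

\smallskip\noindent
{\bf Step 2:} $M_n=o(N_n)$.

Otherwise $N_n\le AM_n$ along a subsequence, for some $A>0$. In this step the constants may depend on $A$. We have $M_n\to+\infty$, and so $1+\Lambda_n\le CM_n$ by Lemma \ref{lem:act}. By Lemma \ref{lem:far} we can fix $H$, independent of $n$, so large that
\[
\iint_{|x-y|\ge HM_n}u_n^2(x)u_n^2(y)\le\frac CHM_n^2\le\frac14M_n^2 .
\]
By \eqref{ker} and Step 1 we can then fix $\varepsilon$ so small that
\[
\iint_{R_\varepsilon\le|x-y|<HM_n}u_n^2(x)u_n^2(y)\le CHM_nT_n(R_\varepsilon)\le CH\varepsilon M_n^2\le\frac14M_n^2 .
\]
Finally, by Lemma \ref{lem:V}(iii),
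\[
\iint_{|x-y|<R_\varepsilon}u_n^2(x)u_n^2(y)\le C(1+R_\varepsilon)N_n=o(M_n^2).
\]
Adding up, we reach the contradiction $M_n^2\le\frac12M_n^2+o(M_n^2)$.

\smallskip\noindent
{\bf Step 3:} $T_n(0)=o(N_n)$.

We first show that the energy is carried by the region where $V_n$ is large. Let $\alpha=3(p-2)/4\in(0,1)$, so that $\frac{6-p}4=1-\alpha+\frac{p-2}2$. For any cell, Lemma \ref{lem:V}(iii) and $V\ge\omega$ give $m_Q^{(p-2)/2}\le C\min_QV$. By \eqref{cell} and the H\"older inequality,
\[
\int\frac{|u|^p}V\le C\sum_Qf_Q^\alpha m_Q^{1-\alpha}\le CN^\alpha M^{1-\alpha}.
\]
Testing the equation with $u/V$ and using Lemma \ref{lem:V}(i), we also get
\[
\int\frac fV=\int\frac{|u|^p}V+\int\frac{u\n u\cdot\n V}{V^2}\le CN^\alpha M^{1-\alpha}+C(MN)^{1/2}.
\]
Thus $\int g_n/V_n=o(N_n)$ by Step 2. Since $s>1$, for every $\delta>0$ there is $C_\delta$ such that $t^{1-s}\le\delta+C_\delta/t$ for all $t\ge\omega$. Therefore
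\begin{equation}\label{high}
\int V_n^{1-s}g_n=o(N_n).
\end{equation}
By (ii) and (iii) of Lemma \ref{lem:V}, $\nu(B(x,R))\le C(1+R)^{s+1}V(x)^{1-s}$. So, for fixed $r$ and $L$, Lemma \ref{lem:loc} and \eqref{high} imply $\limsup_nT_n(8r)/N_n\le C/L^2$. Letting $L\to\infty$, we see that $T_n(8r)=o(N_n)$ for every $r>0$. On the other hand $h(t)\le t\kappa(t)$ gives
\[
T_n(0)\le T_n(8r)+8rN_n ,
\]
and we conclude by letting $r\to0$.
\end{proof}

\begin{Prop}\label{prop:bound}
Under the assumptions of Theorem \ref{th:comp}, $\{N_n\}$ is bounded. In particular $\{u_n\}$ is bounded in $H^1(\R^3)$.
\end{Prop}

\begin{proof}
Suppose that $N_n\to+\infty$ along a subsequence.

\noindent{\bf Case 1:} $p\in(2,14/5)$. Here $\theta<1$ in \eqref{NM}, so $N_n\le CM_n$. This contradicts Proposition \ref{prop:blow}.

\noindent{\bf Case 2:} $p\in(14/5,3)$. By \eqref{key2} and Proposition \ref{prop:blow},
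\[
\J_{q_n}(u_n)=\Big(\frac{5p-14}{8p}+o(1)\Big)N_n\to+\infty,
\]
against the assumption.

\noindent{\bf Case 3:} $p\in[3,6)$. From $h\le\kappa$ and \eqref{poho0},
\[
T(0)\le N-\|\n u\|_2^2-\omega M=\frac{6-p}{2p}N+\frac14T(0)-\omega M .
\]
Together with \eqref{key2}, this yields $\J_{q_n}(u_n)\ge\frac{2(p-3)}{3p}N_n+\frac\omega3M_n$. If $p>3$ we have a contradiction. If $p=3$, then $\{M_n\}$ is bounded, and so is $\{N_n\}$ by \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
By Proposition \ref{prop:bound}, Lemma \ref{lem:act} and \eqref{low}, the sequences $N_n$, $\Lambda_n$ and $1/M_n$ are bounded. We now let constants depend on these bounds. Lemma \ref{lem:far} gives
\[
\iint_{|x-y|\ge R}u_n^2(x)u_n^2(y)\le\frac CR\qquad\hbox{for all }n\hbox{ and all }R\ge R_0,
\]
where $R_0$ is chosen so large that also $C/R_0\le M_n^2/2$ for all $n$. Taking $R=R_0$, we find points $y_n$ with $\int_{B(y_n,R_0)}u_n^2\ge M_n/2$. After a translation $y_n=0$, and then
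\[
\frac{M_n}2\int_{|x|\ge R+R_0}u_n^2\le\frac CR\qquad\hbox{for }R\ge R_0 .
\]
By the Rellich Theorem a subsequence converges to some $u\neq0$, weakly in $H^1(\R^3)$ and strongly in $L^t(\R^3)$ for $t\in[2,6)$. By Lemma \ref{lem:strong} it converges in $H^1(\R^3)$, and so $\J_q'(u)=0$.

For the last assertion, apply this with $q_n=q$ to a sequence minimizing $\J_q$ among the nontrivial solutions. Only an upper bound on the energy is required, so the infimum is finite and attained.
\end{proof}

\section{Existence for every $q$ in the case $p\in(14/5,6)$}\label{sec:ex}

We return to the levels of Section \ref{sec:geo}. The next lemma is the monotonicity trick, and we prove it in Appendix \ref{app:B}.

\begin{Lem}\label{lem:mono}
For almost every $\lambda\in(1/2,1)$, $c_0(\lambda)$ is a critical value of $\J^+_{q,\lambda}$, and every $c_k(\lambda)$ with $k\ge1$ is a critical value of $\J_{q,\lambda}$.
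\end{Lem}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Fix $k\ge0$. Lemma \ref{lem:mono} provides $\lambda_n\to1$ and critical points $w_n\in H^1_r(\R^3)$ at level $c_k(\lambda_n)$. By rotation invariance they are critical in the whole of $H^1(\R^3)$. If $k=0$, testing with the negative part shows that $w_n\ge0$. In all cases
\[
u_n:=\lambda_n^{\frac1{p-2}}w_n\quad\hbox{solves \eqref{SBP} with charge}\quad q_n:=\lambda_n^{-\frac1{p-2}}q\to q,
\]
and $\J_{q_n}(u_n)=\lambda_n^{2/(p-2)}c_k(\lambda_n)$. By Lemma \ref{lem:geo},
\[
\lambda_n^{\frac2{p-2}}b_k\le\J_{q_n}(u_n)\le c_k(1/2).
\]
Proposition \ref{prop:bound} shows that $\{u_n\}$ is bounded in $H^1_r(\R^3)$. By the compact embedding and Lemma \ref{lem:strong}, a subsequence converges strongly to a radial solution $\mathfrak u_k$ of \eqref{SBP}, with $\J_q(\mathfrak u_k)\ge b_k>0$.

The solution $\mathfrak u_0$ is nonnegative and nontrivial, hence positive by the strong maximum principle. This proves (i). Since $b_k\to+\infty$ we get (ii), and (iii) follows from (i) and Theorem \ref{th:comp}.
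\end{proof}

\section{The case $a=0$}\label{sec:SP}

Here $p\in(2,3)$, and we keep the previous notation with $\kappa(t)=h(t)=1/t$. The bound $|\n V|\le V$ is lost, but there is a substitute. For similar uniform estimates see \cite{JZ}.

\begin{Lem}\label{lem:SP}
There is $C=C(p,\omega,q)$ such that every solution of \eqref{SP} satisfies $|u|\le C$ and $V\le C$.
\end{Lem}

\begin{proof}
The function $\phi_u$ is bounded by the Hardy inequality. By elliptic regularity, $u\in H^2(\R^3)$, and $u$ and $\phi_u$ are of class $C^2$ and vanish at infinity. Assume $u\neq0$.

As $2<p<3$, there is $C_1$ with $t^{p-1}-\omega t\le4\pi C_1t^2$ for $t\ge0$. Then each of the functions $\pm u-C_1\phi_u$ is subharmonic where it is positive, and the maximum principle gives $|u|\le C_1\phi_u$. At a maximum point of $|u|$ the equation yields $|u|^{p-2}\ge V\ge q^2|u|/C_1$. Since $p<3$, we get $\|u\|_\infty\le C$.

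Next,
\[
\Delta(V+u^2)\ge2\big(V-|u|^{p-2}-2\pi q^2\big)u^2 .
\]
So $V+u^2$ is subharmonic on the bounded open set where it exceeds $\omega+2\pi q^2+\|u\|_\infty^{p-2}+\|u\|_\infty^2$. By the maximum principle this set is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SP}]
Since $\omega\le V\le C$, items (ii) and (iv) of Lemma \ref{lem:V} hold for all solutions, with constants depending on $p,\omega,q$. Item (iii), the inequalities $\kappa(t)\ge1/(1+t)$ and $1/(4t)\le h\le\kappa$, the bound \eqref{low}, and Lemmas \ref{lem:poho} and \ref{lem:strong} hold with the same proofs.

Nothing else about the kernel is used in Lemmas \ref{lem:act}--\ref{lem:loc} or in Steps 1 and 2 of Proposition \ref{prop:blow}. Hence $N_n\to+\infty$ would imply $M_n=o(N_n)$. But $N=\|u\|_p^p\le CM$ by Lemma \ref{lem:SP}. So $N$ is bounded on the set of solutions, and the proof of Theorem \ref{th:comp} applies without change. For small $|q|$ the set of nontrivial solutions is not empty, by the result of \cite{Ruiz} recalled in the Introduction.
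\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:poho}}\label{app:A}

Since $V$ is bounded and $p<6$, the usual bootstrap for $-\Delta u+Vu=|u|^{p-2}u$ gives $u\in L^\infty(\R^3)\cap H^2(\R^3)$. Suppose first that $X$ has compact support. Then $X\cdot\n u\in H^1(\R^3)$, and integration by parts gives
\begin{align*}
\int\n u\cdot\n(X\cdot\n u)&=\sum_{i,j}\int\partial_iX_j\,\partial_iu\,\partial_ju-\frac12\int|\n u|^2\dv X,\\
\int Vu\,X\cdot\n u&=-\frac12\int Vu^2\dv X-\frac12\int u^2X\cdot\n V,\\
\int|u|^{p-2}u\,X\cdot\n u&=-\frac1p\int|u|^p\dv X .
\end{align*}
Moreover $\n\K(z)=-h(|z|)z/|z|^2$ is odd. Symmetrizing in $x$ and $y$, we get
\[
-\frac12\int u^2X\cdot\n V=\frac{q^2}4\iint[X](x,y)\,h(|x-y|)u^2(x)u^2(y).
\]
So \eqref{poho} follows by testing the equation with $X\cdot\n u$.

For a general $X$, take $\zeta\in C_c^\infty(\R^3)$ equal to $1$ in $B(0,1)$. Since $X$ grows at most linearly, the fields $\zeta(\cdot/R)X$, $R\ge1$, are uniformly Lipschitz. They equal $X$ in $B(0,R)$, and we let $R\to\infty$ by dominated convergence. \qed

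\section{Proof of Lemma \ref{lem:mono}}\label{app:B}

We follow the method of \cite{Struwe,JJ}. Each $c_k$ is monotone, so it is enough to consider a fixed $k$ and a point $\lambda$ at which $c_k$ is differentiable. Write $I_\lambda$ for the corresponding functional and $c=c_k(\lambda)>0$. Then $I_\lambda=\mathcal A-\lambda\mathcal B$, with $\mathcal A(u)\ge\|u\|^2/2$ and $\mathcal B\ge0$.

Let $\varepsilon_n\downarrow0$. By differentiability there are $C$ and $\gamma_n\in\Gamma_k$ such that
\[
\max I_\lambda\circ\gamma_n\le\max I_{\lambda-\varepsilon_n}\circ\gamma_n\le c_k(\lambda-\varepsilon_n)+\varepsilon_n\le c+C\varepsilon_n .
\]
If $u$ lies in the image of $\gamma_n$ and $I_\lambda(u)\ge c-\varepsilon_n$, then
\[
\mathcal B(u)=\frac{I_{\lambda-\varepsilon_n}(u)-I_\lambda(u)}{\varepsilon_n}\le C+1 .
\]
This bounds $\mathcal A(u)$, and so $\|u\|\le R$ for some $R$ independent of $n$.

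Suppose that $I_\lambda$ has no bounded Palais-Smale sequence at level $c$. Then there is $\varepsilon\in(0,c/2)$ such that $\|I_\lambda'(u)\|\ge8\varepsilon$ whenever $\|u\|\le R+2$ and $|I_\lambda(u)-c|\le2\varepsilon$. The quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{Willem} provides a continuous map $\eta$ of $H^1_r(\R^3)$ into itself, odd if $I_\lambda$ is even, such that
\begin{itemize}
\item $I_\lambda\circ\eta\le I_\lambda$, and $\eta(u)=u$ if $I_\lambda(u)\le0$;
\item $I_\lambda(\eta(u))\le c-\varepsilon$ if $\|u\|\le R$ and $I_\lambda(u)\le c+\varepsilon$.
\end{itemize}
Then $\eta\circ\gamma_n\in\Gamma_k$, and $\max I_\lambda\circ\eta\circ\gamma_n\le c-\min\{\varepsilon,\varepsilon_n\}$ for large $n$. This contradicts the definition of $c$.

Hence a bounded Palais-Smale sequence at level $c$ exists. By rotation invariance, $I_\lambda'$ tends to zero along it in $H^{-1}(\R^3)$. By the compact embedding and Lemma \ref{lem:strong}, a subsequence converges to a critical point at level $c$. \qed

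\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{AR} A. Ambrosetti, D. Ruiz, \emph{Multiple bound states for the Schr\"odinger-Poisson problem}, Commun. Contemp. Math. 10 (2008), 391--404.

\bibitem{AP} A. Azzollini, A. Pomponio, \emph{Ground state solutions for the nonlinear Schr\"odinger-Maxwell equations}, J. Math. Anal. Appl. 345 (2008), 90--108.

\bibitem{Bopp} F. Bopp, \emph{Eine lineare Theorie des Elektrons}, Ann. Phys. 430 (1940), 345--384.

\bibitem{CDPSY} E. Caponio, P. d'Avenia, A. Pomponio, G. Siciliano, L. Yang, \emph{On a nonlinear Schr\"odinger-Bopp-Podolsky system in the zero mass case: functional framework and existence}, arXiv:2506.09752.

\bibitem{CLRT} S. Chen, L. Li, V.D. R\u adulescu, X. Tang, \emph{Ground state solutions of the non-autonomous Schr\"odinger-Bopp-Podolsky system}, Anal. Math. Phys. 12 (2022).

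\bibitem{DS} P. d'Avenia, G. Siciliano, \emph{Nonlinear Schr\"odinger equation in the Bopp-Podolsky electrodynamics: solutions in the electrostatic case}, J. Differential Equations 267 (2019), 1025--1065; arXiv:1802.03380.

\bibitem{Ramos} G. de Paula Ramos, \emph{Asymptotic profile of least energy solutions to the nonlinear Schr\"odinger-Bopp-Podolsky system}, arXiv:2407.19141.

\bibitem{RS} G. de Paula Ramos, G. Siciliano, \emph{Existence and limit behavior of least energy solutions to constrained Schr\"odinger-Bopp-Podolsky systems in $\R^3$}, Z. Angew. Math. Phys. 74 (2023).

\bibitem{FNV} R.L. Frank, P.T. Nam, H. Van Den Bosch, \emph{The ionization conjecture in Thomas-Fermi-Dirac-von Weizs\"acker theory}, Comm. Pure Appl. Math. 71 (2018), 577--614.

\bibitem{JJ} L. Jeanjean, \emph{On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

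\bibitem{JZ} Y. Jiang, H.-S. Zhou, \emph{Schr\"odinger-Poisson system with steep potential well}, J. Differential Equations 251 (2011), 582--608; arXiv:0910.3436.

\bibitem{Landkof} N.S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem{LPT} L. Li, P. Pucci, X. Tang, \emph{Ground state solutions for the nonlinear Schr\"odinger-Bopp-Podolsky system with critical Sobolev exponent}, Adv. Nonlinear Stud. 20 (2020), 511--538.

\bibitem{LL} Q. Liu, L. Li, \emph{Nontrivial solutions for a doubly fractional Schr\"odinger-Bopp-Podolsky system in $\R^3$}, arXiv:2611.40476.

\bibitem{LO} J. Lu, F. Otto, \emph{Nonexistence of a minimizer for Thomas-Fermi-Dirac-von Weizs\"acker model}, Comm. Pure Appl. Math. 67 (2014), 1605--1617.

\bibitem{Pod} B. Podolsky, \emph{A generalized electrodynamics. Part I}, Phys. Rev. 62 (1942), 68--71.

\bibitem{Ruiz} D. Ruiz, \emph{The Schr\"odinger-Poisson equation under the effect of a nonlinear local term}, J. Funct. Anal. 237 (2006), 655--674.

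\bibitem{SS} G. Siciliano, K. Silva, \emph{The fibering method approach for a non-linear Schr\"odinger equation coupled with the electromagnetic field}, Publ. Mat. 64 (2020), 373--390; arXiv:1806.05260.

\bibitem{Strauss} W.A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Struwe} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{WH} S. Wang, J. Huang, \emph{Existence and qualitative properties of ground state solutions for the Schr\"odinger-Bopp-Podolsky system}, arXiv:2510.20143.

\bibitem{Willem} M. Willem, \emph{Minimax theorems}, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
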